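# Open Membranes of Any Shape in Matrix Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the classical Berkooz–Douglas model contains open membranes of every shape and topology, with arbitrary boundary curves on any number of parallel longitudinal five-branes. The least large $N$ energy of matrices approximating a given membrane is exactly its light-cone energy, with the tension of the closed membrane. The single hypermultiplet of each five-brane supplies all the boundary terms, without quantum effects or background fields.

---

The matrix model of M theory [1] contains closed membranes because it regularizes the light-cone membrane Hamiltonian [2]. Berkooz and Douglas [3] added a longitudinal five-brane by means of one fundamental hypermultiplet, so their model ought to contain open membranes as well. Li [4] proposed an ansatz for a flat, wrapped cylinder between two five-branes and recovered the membrane tension. He could not produce the forces holding its ends classically, and attributed them to quantum fluctuations governed by an undetermined exponent.

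Direct regularizations of the open membrane lead to other matrix models [5]. Within the model of [3], Berkooz [6] interpreted the hypermultiplet as an impurity which cancels the D-term where a hole opens in the membrane. Van Raamsdonk [7] found classical open membranes of particular shapes, including flat ones inside a five-brane and dielectric ones held up by background fields. He argued that arbitrary open membranes should have such a description. Supertubes between D4-branes give further special examples [8]. As far as we know, the general statement has not been established.

We prove it in this note. The difficulty is at the boundary. Cutting off a matrix membrane along a generic curve leaves a defect in the commutators whose rank is unbounded, and whose energy is $N$ times that of the membrane. The D-term of a hypermultiplet has rank at most two, so it cannot simply be adjusted to cancel this defect. We show instead that one hypermultiplet can terminate any number of circular boundaries at zero energy, and that every boundary can be reduced to circles at vanishing cost.

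We begin with the Hamiltonian. Set $2\pi\alpha'=1$ and let $m$ be the D0-brane mass, so that the membrane tension is $T_2=m/2\pi$. The Hermitian $N\times N$ matrices $X^I$ split into $X^\mu$, $\mu=1,\dots,4$, along the five-branes and $X^a$, $a=5,\dots,9$, transverse to them. The five-brane labelled $f$ lies at $x^a=z^a_f$ and contributes a vector $v_f\in\mathbb C^N\otimes\mathbb C^2$. With $P^I=Nm\dot X^I$ and $w_f=Nm\dot v_f$, the bosonic Hamiltonian of [3] is given by

$$\mathcal E_N\equiv 2NmH=\frac1N\Big(\sum_I\|P^I\|_2^2+\sum_f\|w_f\|^2\Big)+(2\pi T_2)^2N\,U, \tag{1}$$

$$U=\sum_{C}\|D_C\|_2^2+\sum_{a,\mu}\|[X^a,X^\mu]\|_2^2+\sum_{a<b}\|[X^a,X^b]\|_2^2+\sum_{a,f}\|(X^a-z_f^a)v_f\|^2, \tag{2}$$

$$D_C=F_C(X)+\tfrac12\sum_f{\rm tr}_2(\tau_Cv_fv_f^\dagger),\qquad F_C(X)=i\eta^C_{\mu\nu}X^\mu X^\nu . \tag{3}$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, $\|\cdot\|$ is the operator or vector norm, $\tau_C$ are the Pauli matrices, and ${\rm tr}_2$ is the trace over $\mathbb C^2$. The 't Hooft symbol is normalized so that $F_3=i[X^1,X^2]+i[X^3,X^4]$. The Gauss law is

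$$\sum_I[X^I,P^I]+\tfrac12\sum_f{\rm tr}_2(v_fw_f^\dagger-w_fv_f^\dagger)=0. \tag{4}$$

By an *open membrane* we mean a compact oriented surface $\Sigma$ with an area form $\omega$ of total measure one, a smooth embedding $x:\Sigma\to\mathbb R^9$, and a smooth momentum density $p^I$. The boundary lies on the five-branes, and the set of all points of $\Sigma$ on the five-branes has measure zero. The light-cone constraint says that $p\cdot dx$ is exact. With $dg\wedge dg'=\{g,g'\}\omega$, the light-cone value of $2P^+P^-$ is

$$\mathcal E=\int_\Sigma\Big(|p|^2+T_2^2\sum_{I<J}\{x^I,x^J\}^2\Big)\omega. \tag{5}$$

For $p=0$ and $\omega$ proportional to the induced area, this is $(T_2\cdot{\rm Area})^2$.

A sequence of matrix configurations *converges* to the membrane if $\|X^I\|$ and $\|v_f\|$ are bounded and

$$\frac1N{\rm Tr}\,\phi(X)\to\int\phi\,\omega,\qquad \frac1N{\rm Tr}\,\phi(X)P^I\to\int\phi\,p^I\omega,$$

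$$2\pi i\,{\rm Tr}\,\phi(X)[X^I,X^J]\to\int\phi\,dx^I\wedge dx^J \tag{6}$$

for symmetrically ordered real polynomials $\phi$. These are the moments of the longitudinal momentum, transverse momentum and membrane charge. The last limit is required only for $\phi$ vanishing on the five-branes, where membrane charge passes into world-volume flux.

**Theorem.** *For every open membrane:*

*(a) there is a sequence of configurations obeying the Gauss law (4) which converges to it and has $\mathcal E_N\to\mathcal E$;*

*(b) every sequence converging to it has $\liminf\mathcal E_N\ge\mathcal E$.*

A round cylinder shows the mechanism, and can be solved at every $N$. Put two five-branes at $x^5=0$ and $x^5=\ell$. Let $S$ be the shift $e_j\mapsto e_{j+1}$ on $\mathbb C^N$, with $Se_N=0$, and take

$$X^1+iX^2=r(t)S,\quad X^5=\frac{\ell}{N+1}{\rm diag}(1,\dots,N),\quad v_1=r\,e_1\otimes{\downarrow},\quad v_2=\bar r\,e_N\otimes{\uparrow}. \tag{7}$$

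Shift matrices with a vector at the last site are familiar from [7,9], and we claim no novelty for this type of ansatz.

We have $F_3=\frac12|r|^2(e_1e_1^\dagger-e_Ne_N^\dagger)$, which the vectors cancel. Thus all $D_C$ vanish, and the same cancellation gives (4). The force on $X^5$ is proportional to the second difference of its eigenvalues, with the five-brane positions as entries $0$ and $N+1$, so it vanishes too. The remaining equations all reduce to $\ddot r=-\Omega^2r$ with $\Omega=\ell/(N+1)$. For $r=\rho\cos\Omega t$,

$$\mathcal E_N=\frac N{N+1}\,(T_2\cdot2\pi\rho\ell)^2. \tag{8}$$

The boundary forces are therefore classical. The ansatz of [4] has only one nonzero $X^\mu$, so $F_C=0$ and nothing can cancel the quartic potential of the vectors.

Next we set up the general ansatz. We call basis vectors *sites* and arrange them in chains. For a smooth function $g(\theta)$ on the circle with Fourier coefficients $g_l$, let $T(g)$ be the Toeplitz matrix with entries $g_{j-k}$. A stretch of chain *carries the loop* $\gamma$ if $X^I=T(\gamma^I)$ there. Reading the chain backwards reverses the loop. A quantity is *negligible* if it is $O(N^{-s})$ for every $s$.

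We use four kinds of pieces, each with legs that carry loops. Branching chains have been used for closed matrix surfaces in [10].

A *tube* is given by a smooth map $Z(y,\theta)$ from $[0,1]\times S^1$ to $\mathbb R^9$ which is independent of $y$ near $0$ and $1$. Extend it as a constant in $y$ beyond this interval. Put $X^I=\widehat{Z^I}$, where $\hat g_{jk}=g_{j-k}((j+k)/2n)$ and the tube occupies the sites $1\le j\le n$. Let $\{\,,\}_0$ be the bracket of $\omega_0=dy\wedge d\theta/2\pi$. Taylor expansion about $y=(j+k)/2n$ gives

$$\hat g\,\hat g'=\widehat{gg'}-\frac{i}{4\pi n}\widehat{\{g,g'\}_0}+O(n^{-2}), \tag{9}$$

where the entries of the error decrease faster than any power of $|j-k|$. Also $n^{-1}\sum_{j=1}^n\hat g_{jj}\to\int g\,\omega_0$.

The cross terms in $\sum F_C^2$ drop out in the limit, because $\epsilon_{\mu\nu\lambda\kappa}\{Z^\mu,Z^\nu\}\{Z^\lambda,Z^\kappa\}=0$. A tube with $n=\kappa N$ sites therefore contributes to $(2\pi)^2NU$ the limiting amount

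$$\frac{e(Z)}\kappa,\qquad e(Z)=\int\sum_{I<J}\{Z^I,Z^J\}_0^2\,\omega_0 . \tag{10}$$

It contributes $\int\phi\,dZ^I\wedge dZ^J$ to the membrane charge in (6).

A *cap* is a chain on which the $X^I$ are multiples of the identity. It carries a constant loop and can stop anywhere at no cost.

A *joint* concatenates two loops $x_0+g_1$ and $x_0+g_2$, where $g_1$ and $g_2$ are supported in disjoint closed arcs. On two parallel chains put

$$X^I=x_0^I+T(g_1^I)\otimes\begin{pmatrix}1&0\\0&0\end{pmatrix}+O\left[T(g_2^I)\otimes\begin{pmatrix}0&0\\0&1\end{pmatrix}\right]O^\dagger. \tag{11}$$

At site $j$, the matrix $O$ rotates the two chains by an angle depending smoothly on $j/n$. The angle is $0$ for $j/n\le1/3$ and $\pi/2$ for $j/n\ge2/3$. On one side the legs carry the two given loops. On the other they carry $x_0+g_1+g_2$ and a constant loop, which we cap.

The commutators of (11) contain only terms $T(g_1)\chi(j/n)T(g_2)$ and their adjoints, with $\chi$ smooth. When $\chi$ is Taylor expanded, each order is a Fourier coefficient of $(\partial_\theta^sg_1)g_2=0$. The commutators of a joint are thus negligible.

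An *end* for loops $\gamma_1,\dots,\gamma_r$ in $\mathbb R^4$ consists of bounded Hermitian operators $B^\mu$ on $r$ half-infinite chains and a single vector $v$, such that

$$F_C(B)+\tfrac12{\rm tr}_2(\tau_Cvv^\dagger)=0. \tag{12}$$

The entries of $B^\mu-\bigoplus_eT(\gamma_e^\mu)$ and of $v$ must decrease faster than any power of the site labels. We attach the end to five-brane $f$ by setting $X^\mu=B^\mu$, $X^a=z_f^a$ and $v_f=v$. Its potential is exactly zero.

Now fix a finite network of pieces, with legs paired so that their loops match. Restrict each piece to $\kappa N+O(1)$ sites, where the fractions $\kappa$ are positive and sum to one. An end keeps equally many initial sites from each chain. Set the entries between different pieces to zero, except within $\sqrt N$ sites of a junction, where they are those of $T(\gamma)$ for the common loop.

In every piece the entries decrease faster than any power of the distance along the chains, uniformly in $N$. Near any site, a fixed polynomial in the glued matrices therefore agrees with its value in one extended piece, up to a negligible error. All traces can be computed piece by piece, and

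$$(2\pi)^2NU\longrightarrow\sum_{\rm tubes}\frac{e(Z)}\kappa . \tag{13}$$

The first thing we need is that a surface of small area can be built from tubes with small $e(Z)$.

**Lemma 1.** *Let a compact connected oriented surface with boundary be mapped piecewise smoothly into $\mathbb R^9$, with area $A$ and smooth boundary loops. For each $\delta>0$ there is a network of tubes, joints and caps whose free legs carry the boundary loops and which has $\sum\sqrt{e(Z)}<A+\delta$.*

Consider first a smooth homotopy $Z$ of area $A$. Choose a smooth positive density $\varrho\ge(\sum_{I<J}\{Z^I,Z^J\}_0^2)^{1/2}$ whose integral $A'$ is close to $A$. Let $\bar\varrho(y)$ be its average over $\theta$, and change coordinates to

$$y'=\frac1{A'}\int_0^y\bar\varrho\,dy,\qquad\theta'=\frac1{\bar\varrho(y)}\int_0^\theta\varrho\,d\theta. \tag{14}$$

The new area form is $\varrho\,\omega_0/A'$, so $e(Z)\le A'^2$ in these coordinates. A further reparametrization of $y$, with derivative at most $1+\delta'$, makes $Z$ constant near its ends and multiplies $e$ by at most $1+\delta'$. The boundary loops have been reparametrized, but extra tubes undo this. Those tubes have one-dimensional image, and hence $e=0$.

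For the general surface, cut it open into a polygon whose boundary is the standard word $\prod a_ib_ia_i^{-1}b_i^{-1}\prod c_j\gamma_jc_j^{-1}$. The polygon is a homotopy of area $A$ from a constant loop, which we cap, to this word. Joints split the word into the loops $a_i^{\pm1}$, $b_i^{\pm1}$ and $c_j\gamma_jc_j^{-1}$. Connect the leg $a_i$ to the leg $a_i^{-1}$, do the same for $b_i$, and retract the tails $c_j$.

The retractions have zero area. So do the reparametrizations which make the loops stop at their corners and base points. Mollifying the piecewise smooth homotopies changes their areas arbitrarily little. This proves Lemma 1.

We now turn to the boundary terms, which are the heart of the construction.

**Lemma 2.** *Take finitely many oriented round circles of radii $\rho_e$ in the ball $|x|<R$ of $\mathbb R^4$. After arbitrarily small translations they have an end, with*

$$\|v\|^2\le\sum_e\rho_e^2,\qquad\|B^\mu\|\le R+1+\tfrac14\sum_e\rho_e^2. \tag{15}$$

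For the single circle $\gamma^1+i\gamma^2=\rho e^{i\theta}$, take $B^\mu=T(\gamma^\mu)$ and $v=\rho\,e_0\otimes{\downarrow}$, where $e_0$ is the first site. This is one half of (7). Rotations and translations give every other oriented circle.

We add circles one at a time. A direct sum will not do, since it needs a separate vector for each circle. But (12) is the ADHM equation for gauge group $U(1)$, and a tensor product of line bundles is again a line bundle. We therefore use a version of the tensor product of ADHM data of Corrigan, Goddard and Templeton [11], and check it in the manner of [12]. The formulas and their behavior on infinite chains are derived in full below.

Let $\sigma_\mu=(-i\tau_1,-i\tau_2,-i\tau_3,1)$ and $\bar\sigma_\mu=\sigma_\mu^\dagger$. For any four-vector write $B=B^\mu\sigma_\mu$ and $\bar B=B^\mu\bar\sigma_\mu$. Besides the Clifford relations we use

$$\bar\sigma_\mu\sigma_\nu=\delta_{\mu\nu}+i\eta^C_{\mu\nu}\tau_C,\qquad\eta^C_{\mu\nu}\bar\sigma_\mu=i\tau_C\bar\sigma_\nu,\qquad\eta^C_{\mu\nu}\sigma_\mu G\,\bar\sigma_\nu=-2i\,{\rm tr}_2(\tau_CG). \tag{16}$$

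Equation (12) is equivalent to

$$\bar BB+vv^\dagger=h\otimes1,\qquad h=B^\mu B^\mu+\tfrac12{\rm tr}_2\,vv^\dagger. \tag{17}$$

Let $(B_1,v_1)$, on the space $\mathcal H_1$, be the end of the new circle $\gamma$ of radius $\rho$. Let $(B_2,v_2)$, on $\mathcal H_2$, be the end already built for the old circles $\gamma_e$. For $x\in\mathbb R^4$ define

$$h_2(x)=\sum_\mu(B_2^\mu-x^\mu)^2+\tfrac12{\rm tr}_2\,v_2v_2^\dagger .$$

If $x$ is off the old circles, this is a Toeplitz operator with positive symbol plus a compact operator. It is then invertible unless it has a null vector. Such a vector is a joint eigenvector of the $B_2^\mu$ with eigenvalue $x$, so there are only countably many exceptional $x$.

Translate $\gamma$ slightly so that it misses these points and the old circles. Since $h_1=T(|\gamma|^2)$, the operator

$$M=h_1+h_2-2B_1^\mu B_2^\mu=T\big(h_2(\gamma(\theta))\big) \tag{18}$$

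on $\mathcal H_1\otimes\mathcal H_2$ is bounded below by a positive constant.

Consider the space $\mathcal K=\mathcal H_1\oplus\mathcal H_2\oplus(\mathcal H_1\otimes\mathcal H_2\otimes\mathbb C^2)$, with elements $\xi=(c,d,u)$. Put $\beta^\mu=B_1^\mu-B_2^\mu$, $A_1d=v_1\otimes d$ and $A_2c=c\otimes v_2$. Define

$$Q\xi=\bar\beta u+A_1d+A_2c,$$

$$Y^\mu\xi=\big(B_1^\mu c,\ \ B_2^\mu d+\tfrac12A_1^\dagger\bar\sigma_\mu u,\ \ B_1^\mu u+\tfrac12\sigma_\mu A_1d\big). \tag{19}$$

The $Y^\mu$ are Hermitian, and (17) gives $QQ^\dagger=M\otimes1$. The projector onto $\mathcal H=\ker Q$ is thus $\Pi=1-Q^\dagger M^{-1}Q$. We claim that

$$B^\mu=\Pi Y^\mu\Pi,\qquad v_\alpha=\Pi\,(v_{1\alpha},-v_{2\alpha},0) \tag{20}$$

is an end on $\mathcal H$ for all the circles. Here $\alpha$ is the $\mathbb C^2$ index.

We first check (12). From (19),

$$(QY^\mu-B_1^\mu Q)\xi=\big([\bar B_1,B_1^\mu]+\tfrac12v_1v_1^\dagger\bar\sigma_\mu\big)u+\big(\tfrac12\bar\beta\sigma_\mu-\beta^\mu\big)A_1d .$$

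Substitute $v_1v_1^\dagger=h_1-\bar B_1B_1$ and move $\bar\sigma_\mu$ to the left with the Clifford relations. This gives

$$QY^\mu-B_1^\mu Q=\bar\sigma_\mu K,\qquad K\xi=\tfrac12(h_1-B_1\bar B_1)u-\tfrac12\beta A_1d, \tag{21}$$

where $K$ does not depend on $\mu$. It follows that

$$B^\mu B^\nu=\Pi Y^\mu Y^\nu\Pi-\Pi K^\dagger\sigma_\mu M^{-1}\bar\sigma_\nu K\Pi.$$

By (16) the last term vanishes on contraction with $\eta^C_{\mu\nu}$. Hence $F_C(B)=\Pi F_C(Y)\Pi$.

Again by (16), the blocks of $F_C(Y)$ are

$$cc:\ F_C(B_1),\qquad dd:\ F_C(B_2)-A_1^\dagger\tau_CA_1,\qquad du:\ -\tfrac12A_1^\dagger\tau_C\bar\beta,$$

$$uu:\ F_C(B_1)+\tfrac12{\rm tr}_2(\tau_Cv_1v_1^\dagger)=0,$$

together with the adjoint of the $du$ block. For $\xi\in\mathcal H$ we have $A_1d+\bar\beta u=-A_2c$. Write $s_\alpha=\langle c,v_{1\alpha}\rangle$ and $t_\alpha=\langle d,v_{2\alpha}\rangle$. Then

$$\begin{aligned}\langle\xi,F_C(Y)\xi\rangle&=-\tfrac12s^\dagger\tau_Cs-\tfrac12t^\dagger\tau_Ct+{\rm Re}\,\langle A_1d,\tau_CA_2c\rangle\\&=-\tfrac12(s-t)^\dagger\tau_C(s-t).\end{aligned} \tag{22}$$

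Since $s_\alpha-t_\alpha=\langle\xi,v_\alpha\rangle$, this is (12).

The bound on $v$ in (15) follows from (20). If $\|B_2^\mu\|\le\lambda$ with $\lambda\ge R+1$, then

$$|\langle\xi,Y^\mu\xi\rangle|\le R\|c\|^2+\lambda\|d\|^2+R\|u\|^2+\rho\|u\|\|d\|\le(\lambda+\tfrac14\rho^2)\|\xi\|^2.$$

This gives the bound on $B^\mu$ by induction.

It remains to find a basis of $\mathcal H$ in which (20) has the required Toeplitz form. We use the symbol calculus of the quarter plane, as in [13]. Give the sites of $\mathcal H_1$, $\mathcal H_2$ and $\mathcal H_1\otimes\mathcal H_2$ the positions $(j,0)$, $(0,k)$ and $(j,k)$.

Call an operator *local* if its entries decrease faster than any power of the distance between the two positions. Call it *small* if they decrease faster than any power of the coordinates of both positions. Small operators form an ideal among local ones.

A local operator has *first symbol* $g(\theta)$ if it differs from the Toeplitz operator $T(g)$ in $j$ by entries that are $O((1+j)^{-s}(1+{\rm distance})^{-s})$ for every $s$. Here $g$ is a local matrix in the remaining labels, smooth in $\theta$. The *second symbol* is defined with $k$ in place of $j$. Symbols respect sums and adjoints. They also respect products, since $T(g)T(g')-T(gg')$ decreases rapidly away from the first site. A local operator whose two symbols vanish is small.

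Jaffard's theorem [14] says that if a matrix on a $d$-dimensional lattice is invertible on $\ell^2$ and has entries $O((1+{\rm distance})^{-s})$, with $s>d$, then its inverse obeys the same estimate. So $M^{-1}$ is local. Each symbol $g$ of $M$ is a limit of translates of $M$, so it is also bounded below and has a local inverse. The identity

$$M^{-1}-T(g^{-1})=M^{-1}\big(1-MT(g^{-1})\big)$$

shows that $g^{-1}$ is the corresponding symbol of $M^{-1}$. Thus $\Pi$ has both symbols, and they project onto the kernels of the symbols of $Q$.

The first symbol of $Q$, and the second symbol along the old chain $e$, are

$$(c,u)\mapsto(\bar\gamma(\theta)-\bar B_2)u+v_2c,\qquad(d,u)\mapsto(\bar B_1-\bar\gamma_e(\theta))u+v_1d, \tag{23}$$

where now $c,d\in\mathbb C$. Both maps are onto, because the symbols of $M$ are invertible.

For either end, $\bar B_i-\bar x$ is Fredholm when $x$ is off its circles, and invertible for large $x$. The complement of the circles in $\mathbb R^4$ is connected, so the index is zero throughout it. The maps (23) have one extra column, and so have one-dimensional kernels.

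Each kernel is spanned by a smooth periodic unit vector $n(\theta)$, because a complex line bundle on a circle is trivial. Locally in $\theta$, this vector is proportional to a column of a local projector. Its components and their $\theta$ derivatives therefore decrease rapidly.

The first symbol of $Y^\mu$ is $\gamma^\mu(\theta)$ times the identity. For the second symbol, write $n=(d,u)$ and $x=\gamma_e(\theta)$, so that $v_1d=-(\bar B_1-\bar x)u$. The expectation value in $n$ is

$$x^\mu|d|^2+\langle u,B_1^\mu u\rangle-{\rm Re}\,\langle u,\sigma_\mu(\bar B_1-\bar x)u\rangle=x^\mu\big(|d|^2+\|u\|^2\big)=x^\mu. \tag{24}$$

Define $E:\mathcal H_1\oplus\mathcal H_2\to\mathcal K$ to be $T(n)$ on each chain, with the vector $n$ belonging to that chain. The operators

$$E^\dagger E-1,\qquad EE^\dagger-\Pi,\qquad E^\dagger Y^\mu E-\Big(T(\gamma^\mu)\oplus\bigoplus_eT(\gamma_e^\mu)\Big)$$

have vanishing symbols, so they are small. Hence $\Pi E-E$ is small too.

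Delete enough initial sites from each chain that the restriction $E_0$ of $\Pi E$ satisfies $\|E_0^\dagger E_0-1\|<1$. Then $E_0(E_0^\dagger E_0)^{-1/2}$ is an isometry into $\mathcal H$. By the binomial series, it differs from the restriction of $E$ by a small operator.

The orthogonal complement of its range in $\mathcal H$ has a small projector. It is therefore finite dimensional and consists of rapidly decreasing vectors. Put an orthonormal basis of it in front of the first chain. In the resulting basis, $B^\mu$ is Toeplitz up to a small operator and $v$ decreases rapidly. This proves Lemma 2.

We can now assemble the membrane and prove (a). Fix $\epsilon>0$. In the interior of each component of $\Sigma$ choose a closed annulus, so that the annuli together have measure $1-\epsilon$. This is possible because cutting a component along a graph leaves an open disc.

On an annulus of measure $\kappa$, the change of coordinates (14) makes $\omega=\kappa\omega_0$. Reparametrize $y$ as before, with derivative at most $1+\epsilon$, and give the resulting tube $\kappa N$ sites. By (10), these *main tubes* contribute at most $1+\epsilon$ times the potential term of (5). The rest of $\Sigma$ has image area $O(\epsilon)$.

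Next extend $\Sigma$ across each boundary loop, inside the five-brane on which that loop lies:

1. Join the loop by a thin strip to an inscribed polygon, and fill the polygon with a cone of flat triangles.
2. Remove finitely many disjoint round discs from these triangles. By the Vitali covering theorem, the area left over can be made as small as we wish.
3. Translate the resulting circles as Lemma 2 requires, adding the thin strips which they sweep out.

We arrange that the total area added is less than $\epsilon$. The boundary of the extended surface consists of round circles, and Lemma 2 provides one end for each five-brane that they meet. The areas of the cones are bounded independently of $\epsilon$, and hence so is $\sum\rho_e^2$.

The part of the extended surface outside the main tubes has area $O(\epsilon)$. By Lemma 1, it can be replaced by a network of joints, caps and *auxiliary tubes* $Z_s$, with $\sqrt{e(Z_s)}\le A_s$ for positive numbers satisfying $\sum A_s=O(\epsilon)$.

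Share a fraction $\epsilon/2$ of the sites among the auxiliary tubes in proportion to $A_s$. Share the remaining $\epsilon/2$ among the joints, caps and ends. The auxiliary tubes then add to (13) at most

$$\frac2\epsilon\Big(\sum_sA_s\Big)^2=O(\epsilon). \tag{25}$$

The norms remain bounded as $N\to\infty$, uniformly in $\epsilon$. All loops and homotopies lie in a fixed ball. For the ends we have (15), and for the joints (11). A tube, cut into blocks of $\sqrt n$ sites, is block tridiagonal up to negligible terms. Each block is within $o(1)$ of a block of a Toeplitz matrix, so the norm is at most $3\max|Z|+o(1)$. The entries added at the junctions form disjoint blocks of Toeplitz matrices.

Everything outside the main tubes therefore changes the normalized trace of a fixed polynomial by $O(\epsilon)$. The membrane charge in (6) receives $O(\epsilon)$ from the auxiliary tubes, since their total area is $O(\epsilon)$. Joints and caps contribute negligibly to it. So do the ends, because there $X^a=z_f^a$ and $\phi(X)=0$.

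We still have to add the momenta. Since $p\cdot dx$ is exact and $x$ is an embedding, there is a smooth function on $\mathbb R^9$ whose gradient along $\Sigma$ is $p$. Take a primitive of $p\cdot dx$ on $\Sigma$, and extend it in the normal directions with slope given by the normal part of $p$. Approximate this function in $C^1$ by a polynomial $\Phi$, and set

$$P^I=(\partial_I\Phi)(X),\qquad w_f=0. \tag{26}$$

Then $P^I$ is the gradient of the gauge invariant function ${\rm Tr}\,\Phi(X)$, so the Gauss law (4) holds exactly. By (9), the kinetic term in (1) tends to $\int|\nabla\Phi|^2\omega+O(\epsilon)$, and the momentum moments tend to $\int\phi\,\partial_I\Phi\,\omega+O(\epsilon)$.

Take $N\to\infty$, then $\epsilon\to0$, and then $\nabla\Phi\to p$. The conditions (6) need only be tested on countably many polynomials, so a diagonal choice gives one sequence which converges to the membrane and has $\limsup\mathcal E_N\le\mathcal E$. Together with (b), this proves (a).

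We now prove (b). Pass to a subsequence on which $\mathcal E_N$ tends to its lower limit, which we may assume finite. Then $U=O(1/N)$, so $\|(X^a-z_f^a)v_f\|$ and $\|[X^a,X^I]\|$ tend to zero.

The Jacobi identity gives $\sum_{\mu<\nu}\|[X^\mu,X^\nu]\|_2^2=\sum_C\|F_C\|_2^2$, which is bounded because $U$ and the $v_f$ are. Reordering a polynomial thus changes its normalized trace by $O(N^{-1/2})$. In particular, $N^{-1}{\rm Tr}\,\phi(X)^2\to\int\phi^2\omega$.

Let $\phi$ vanish on the five-branes. For each $f$, write it in the variables $x^\mu$ and $x^a-z_f^a$. Every monomial contains a factor $x^a-z^a_f$, and commuting that factor to the right shows that $\phi(X)v_f\to0$. The hypermultiplets therefore drop out of the limit of ${\rm Tr}\,\phi(X)D_C$.

Let $\mathcal F$ be any one of $D_C$, $i[X^a,X^\mu]$ or $i[X^a,X^b]$, and let $\mathcal F_{\rm cl}$ be the corresponding combination of Poisson brackets. Completing the square and using (6),

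$$(2\pi)^2N\,{\rm Tr}\,\mathcal F^2\ \ge\ 4\pi\,{\rm Tr}\,\phi(X)\mathcal F-\frac1N{\rm Tr}\,\phi(X)^2\ \longrightarrow\ \int(2\phi\,\mathcal F_{\rm cl}-\phi^2)\,\omega. \tag{27}$$

The allowed $\phi$ include all polynomial multiples of $\prod_f\sum_a(x^a-z_f^a)^2$. This product is positive almost everywhere on $\Sigma$, and $x$ is an embedding, so these multiples are dense in $L^2(\Sigma)$. The supremum of the right side of (27) is thus $\int\mathcal F_{\rm cl}^2\,\omega$.

Summing over $\mathcal F$ gives the potential term of (5). The same inequality with $P^I$ in place of $2\pi N\mathcal F$ gives the kinetic term. This completes the proof of the theorem.

We close with the scope of the result. The membrane must end on the five-branes, but its boundary curves are otherwise free, and they carry no extra energy. This is the energy functional of an open membrane with Dirichlet conditions transverse to the five-branes and free conditions along them. Like the closed membrane calculation of [1], the theorem concerns the classical bosonic Hamiltonian, and it is stated in uncompactified transverse space. Apart from the exact solution (7), we have not proved convergence of the time evolution, and we have not estimated quantum corrections.
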